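\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[Thin singularities on non-smooth manifolds]
{Metrically thin singularities of integrable CR functions on non-smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed sets of vanishing $(\dim M-2)$-dimensional Hausdorff measure are
shown to be removable for locally integrable CR functions on every
hypersurface $M$ which is locally a continuous graph of finite perimeter.
No smoothness and no hypothesis on CR-orbits is required. The statement
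fails for Lipschitz graphs of higher codimension and for smooth abstract
CR-manifolds. A smaller class of sets is removed on graphs of any
codimension with Lipschitz constant less than one.
\end{abstract}

\maketitle

\section{Introduction}

A real submanifold $M\subset\C^N$ is generic if each of its tangent spaces
spans $\C^N$ over $\C$. We write $n$ for its codimension, $m=N-n\geq1$ for
its CR-dimension and $d=2m+n$ for its dimension. In suitable coordinates
$Z=(z,w)\in\C^m\times\C^n$, $w=u+iv$, it is locally a graph
\begin{equation}\label{graph}
 v=h(z,u).
\end{equation}
A locally integrable function $f$ on $M$ is CR if
\[
 \int_M f\,d\psi\wedge dZ=0,\qquad dZ=dZ_1\wedge\dots\wedge dZ_N,
\]
for all test forms $\psi$ of degree $m-1$. This makes sense as soon as $h$
is Lipschitz.

A closed set $E\subset M$ is {\it $L^p$-removable} if every
$f\in L^p_{loc}(M)$ which is CR on $M\setminus E$ is CR on $M$. Let $H^s$
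denote Hausdorff measure. On smooth manifolds, the general results of
Harvey and Polking [HP] give removability when $H^{d-2}(E)=0$ and $p\geq2$.
Merker and Porten [MP1] reached all $p\geq1$ for embedded CR-manifolds of
class $C^3$, provided that $\mathcal O\setminus E$ is globally minimal for
almost every CR-orbit $\mathcal O$. Here the orbit of a point consists of
the points joined to it by piecewise smooth complex-tangential paths, and
global minimality means that there is only one orbit. If $M$ and
$M\setminus E$ are globally minimal, class $C^{2,\alpha}$ suffices [MP2];
see also Dinh and Sarkis [DS] and the survey [MP3]. As explained in
[MP2, \S1], the hypersurface case of this last statement follows from work
of Lupacciolu, Stout and Chirka [LS], [CS], down to Lipschitz graphs.

For hypersurfaces, CR functions can be defined far below Lipschitz
regularity. Let $n=1$, let $h$ be continuous, and let $\chi$ be the
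characteristic function of $\{v>h\}$. We call the graph a {\it continuous
hypersurface of finite perimeter} if $\chi$ has locally bounded variation.
This holds for $h\in C^0\cap W^{1,1}_{loc}$, and more generally for
continuous $h$ of locally bounded variation. The same name is used for
subsets of complex manifolds which have this form locally, in holomorphic
coordinates. The area measure $\sigma=|D\chi|$ is the restriction of $H^d$
to the reduced boundary [AFP, Theorem 3.59]. A function
$f\in L^1_{loc}(M)=L^1_{loc}(\sigma)$ is CR if the current $f\,\db\chi$ is
$\db$-closed. For Lipschitz $h$ this is the previous definition.

Our main result says that in codimension one nothing more has to be assumed.

\begin{thm}\label{main}
Let $M$ be a continuous hypersurface of finite perimeter, of dimension
$d\geq3$. Then every closed set $E\subset M$ with $H^{d-2}(E)=0$ is
$L^p$-removable for $1\leq p\leq\infty$.
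\end{thm}

Thus both the smoothness and the orbit hypothesis disappear from the
hypersurface case of [MP1]. We know of no earlier result of this kind below
the Lipschitz class. The function $1/z$ on $\{v=0\}\subset\C^2$ shows that
the metric hypothesis is sharp for $p<2$. The graph property cannot be
omitted either. On the cone $\{|z|=|w|\}\subset\C^2$, which bounds a set of
locally finite perimeter, $f=1/(zw)$ is locally integrable and
$\int f\,d\psi\wedge dz\wedge dw=\pm4\pi^2\psi(0)$.

One would like to have Theorem \ref{main} wherever CR functions are defined,
that is, in any codimension and without an embedding. Both extensions are
false.

\begin{thm}\label{lip}
Let $n\geq2$. Consider graphs \eqref{graph} where $h$ is Lipschitz, with
Lipschitz constant at most $\kappa$ in the variable $u$.
\begin{itemize}
\item[(i)] If $\kappa<1$, every closed set $E$ with $H^{2m-1}(E)=0$ is
$L^p$-removable for $1\leq p\leq\infty$. This applies to all generic
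manifolds of class $C^1$.
\item[(ii)] For every $\kappa>1$ there is such a graph, with tangent spaces
uniformly generic almost everywhere, which contains a linear space of
dimension $d-4$ that is not $L^1$-removable. For $m=1$, $n=2$ this is a
single point.
\end{itemize}
\end{thm}

\begin{thm}\label{abs}
Let $m,n\geq1$ and $1\leq p<2$. There are a $C^\infty$ abstract CR-manifold
of CR-dimension $m$ and dimension $d=2m+n$, and a closed subset $E$ of
Hausdorff dimension less than $d-2$, such that $\mathcal O\setminus E$ is
globally minimal for every orbit $\mathcal O$, but $E$ is not $L^p$-removable.
\end{thm}

So the embedding is indispensable in [MP1], in the whole range of $p$ not
covered by [HP]. Theorem \ref{lip}(i) falls short of the exponent $d-2$. We
do not know whether that exponent is admissible when $n\geq2$ and $\kappa<1$.

The proof of Theorem \ref{main} is arranged as follows. Section 2 reduces
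it to $N=2$. In section 3 we enlarge the two sides of $M$ to domains of
holomorphy avoiding the true singularities of $f$. This forces each
singular point to lie on a complex curve in $M$, because of the following
theorem of Chirka [C2], which extends results of Tr\'epreau [T] and
Shcherbina [S].

\begin{thm}[Chirka]\label{chirka}
Let $M\subset\C^2$ be the graph of a continuous function over a convex
domain $D\subset\C\times\R$, and let $a\in M$. Suppose that each component
of $(D\times i\R)\setminus M$ carries a holomorphic function which does not
extend holomorphically to $a$. Then $M$ contains a holomorphic graph
$w=\phi(z)$ through $a$.
\end{thm}

Section 4 removes singularities lying on such curves. The alternative
between one-sided extension and complex hypersurfaces was used by Chirka in
his Rad\'o theorem for Lipschitz hypersurfaces [C1], and holomorphic cut-off
functions were used for integrable CR functions by Kytmanov and Rea [KR].
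Theorems \ref{lip} and \ref{abs} are proved in sections 5 and 6.

\section{Reduction to dimension two}

Theorem \ref{main} is local, and it suffices to treat $p=1$. Fix a graph
\eqref{graph} over a product of discs and an interval, with $h$ bounded.
Fix a Borel function $f\in L^1_{loc}(\sigma)$ which is CR outside $E$. With
$Z_N=w$ and $\db_j=\partial/\partial\overline Z_j$, put
\[
 T_j=f\,\db_j\chi,\qquad \mu_{jk}=\db_jT_k-\db_kT_j .
\]
The distributions $\mu_{jk}$ are supported in $E$, and we must show that
they vanish.

We recall how functions of bounded variation are sliced. Split the real
coordinates into two groups $(x,y)$. Then $\chi_y=\chi(\cdot,y)$ has locally
bounded variation for almost every $y$, and
\begin{equation}\label{slice}
 \partial_{x_j}\chi=\int\partial_{x_j}\chi_y\,dy,\qquad
 |\partial_{x_j}\chi|=\int|\partial_{x_j}\chi_y|\,dy .
\end{equation}
This follows from [AFP, Theorem 3.103] and Fubini's theorem.

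\begin{lem}\label{two}
If Theorem \ref{main} holds for $N=2$, it holds for all $N$.
\end{lem}

{\it Proof.}
Cut by the planes $(z_2,\dots,z_{N-1})=c$. For almost every $c$, the slice
$M_c$ is a continuous hypersurface of finite perimeter in $\C^2$ and
$f\in L^1_{loc}(M_c)$, by \eqref{slice}. Moreover $H^1(E_c)=0$ for almost
every $c$, by [F, 2.10.25]. If $\mu^c$ is the distribution $\mu_{12}$ formed
on $M_c$, then \eqref{slice} gives
\[
 \mu_{1N}(\varphi)=\int\mu^c(\varphi(\cdot,c))\,dc .
\]
Apply this to $\varphi_1(z_1,w)\varphi_2(c)$ on the rational boxes avoiding
$E$, with $\varphi_1$ in a countable dense set and $\varphi_2$ arbitrary. We
find $\supp\mu^c\subset E_c$ for almost every $c$. By assumption $\mu^c=0$
for these $c$, so $\mu_{1N}=0$. Likewise $\mu_{jN}=0$ for all $j$.

Now $\db_N\mu_{jk}=\db_j\mu_{Nk}-\db_k\mu_{Nj}=0$. Pairing $\mu_{jk}$ with
a test function of $z$ thus yields a holomorphic function of $w$ in a
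vertical strip. It vanishes for large $v$, hence identically. \qed

\medskip
The next lemma allows us to test with polynomials only. If $E'$ is a
compact and relatively open subset of the support of a distribution $\mu$,
we denote by $\mu_{E'}$ the part of $\mu$ supported on $E'$.

\begin{lem}\label{poly}
Let $\mu=\sum\db_jS_j$ on an open subset of $\C^N$, where $S_j$ is a measure
such that $|S_j|(Z_j^{-1}(A))=0$ for every Lebesgue null set $A\subset\C$.
Let $E'$ be a compact, relatively open subset of $\supp\mu$ with
$H^1(E')=0$. If $\mu_{E'}$ annihilates all holomorphic polynomials, then
$E'$ is empty.
\end{lem}

{\it Proof.}
For a suitable cut-off function $\theta$ we have
$\mu_{E'}=\theta\mu=\sum\db_j(\theta S_j)+\nu$, where $\nu$ is a compactly
supported measure. We show by induction on $k$ that $\mu_{E'}$ annihilates
$\psi_1(Z_1)\cdots\psi_N(Z_N)$ whenever $\psi_1,\dots,\psi_k$ are smooth and
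the other factors are holomorphic polynomials. The case $k=0$ is the
hypothesis.

Fix all factors except $\psi_k$. We obtain a distribution $\lambda$ on $\C$,
supported in $K=Z_k(E')$, which annihilates polynomials. It has the form
$\db a+b$, where $a\in L^1$ and the measure $b$ have compact support. Its
Cauchy transform
\[
 \lambda*\frac1{\pi\zeta}=a+b*\frac1{\pi\zeta}
\]
is therefore a locally integrable function. It is holomorphic off $K$ and
zero near infinity. As $K$ has zero length, $\C\setminus K$ is connected and
of full measure. So the transform vanishes and $\lambda=0$. For $k=N$ we get
$\mu_{E'}=0$. \qed

\section{Reduction to singularities lying on complex curves}

In this section and the next, $N=2$ and $\mu=\mu_{12}$. We replace $E$ by
$\supp\mu$ and assume, for a contradiction, that it is not empty. By
\eqref{slice}, Lemma \ref{poly} applies to $\mu$ with $S_1=T_2$, $S_2=-T_1$.

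\begin{thm}\label{curve}
Every point of $E$ lies on a holomorphic graph $w=\phi(z)$ contained in $M$.
\end{thm}

{\it Proof. Step one: a primitive on both sides.}
Take the given point as origin. The functions $|z|$ and $|u|$ map $E$ to
null sets. So we can choose a small box $D=\{|z|<r_0,\ |u|<r_1\}$ such that
no point of $E$ lies over $\partial D$. We restrict everything to the convex
domain $\mathcal D=D\times i\R$. Then $E$ is compact. Put
$\Omega_\pm=\mathcal D\cap\{\pm(v-h)>0\}$.

Let $\Gamma$ be the fundamental solution of the Laplacian on $\C^2$ and set
\[
 \alpha=4(\partial_z\Gamma*\mu)\,d\overline w-4(\partial_w\Gamma*\mu)\,d\overline z .
\]
Then $\db\alpha=\mu\,d\overline z\wedge d\overline w$, and $\alpha$ is smooth
off $E$. The current $\alpha-f\,\db\chi$ is $\db$-closed on $\mathcal D$, so
it equals $\db F$ for a distribution $F$. On $\Omega_\pm$ the function $F$
is smooth and $\db F=\alpha$. We call a smooth solution of this equation a
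{\it primitive}. Two primitives differ by a holomorphic function.

If $B\Subset\mathcal D$ has piecewise smooth boundary disjoint from $E$,
Stokes' theorem gives, for every polynomial $P$,
\begin{equation}\label{stokes}
 \int_{\partial B}\alpha\wedge P\,dz\wedge dw=c\,\mu_{E\cap B}(P),
\end{equation}
with a constant $c\neq0$.

\smallskip
{\it Step two: Hartogs figures.}
Let $\Delta$ be the unit disc, $0<\eps<1$, and
\[
 X=\{\zeta\in\Delta^2:\ |\zeta_2|<\eps\ \text{ or }\ |\zeta_1|>1-\eps\}.
\]

\noindent{\bf Claim.} {\it Let $\Phi:\Delta^2\to\mathcal D$ be holomorphic
and injective. Suppose that $\Phi(X)$ avoids $E$ and carries a primitive
$F$. Then $\Phi(\Delta^2)$ avoids $E$, and $F$ extends to a primitive on it.}

\smallskip
We use $\zeta$ as coordinates and write
$\alpha=\alpha_1d\overline\zeta_1+\alpha_2d\overline\zeta_2$. Given a
polynomial $P$, write $P\,dz\wedge dw=G\,d\zeta_1\wedge d\zeta_2$. The part
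of $E$ in the bidisc lies in $\{|\zeta_1|\leq1-\eps\}$. Its projection $K$
to the $\zeta_2$-disc is thus relatively closed. It has zero length, so
$\Delta\setminus K$ is connected. Fix $\varrho\in(1-\eps,1)$ and put, for
$\zeta_2\in\Delta\setminus K$,
\[
 I(\zeta_2)=\int_{|\zeta_1|=\varrho}FG\,d\zeta_1
 -\int_{|\zeta_1|<\varrho}\alpha_1G\,d\overline\zeta_1\wedge d\zeta_1 .
\]
We have $\partial F/\partial\overline\zeta_2=\alpha_2$ on the circle and
$\partial\alpha_1/\partial\overline\zeta_2=\partial\alpha_2/\partial\overline\zeta_1$
on the disc. By Stokes' theorem, $I$ is holomorphic, and it vanishes for
$|\zeta_2|<\eps$. Hence $I\equiv0$.

Choose $\varrho'<1$ such that the circle $|\zeta_2|=\varrho'$ avoids $K$,
and let $B=\{|\zeta_1|<\varrho,\ |\zeta_2|<\varrho'\}$. On the face
$|\zeta_1|=\varrho$, the form in \eqref{stokes} equals
$d(FG\,d\zeta_1\wedge d\zeta_2)$. The contribution of this face is thus an
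integral over the distinguished torus. Adding the other face, we obtain
\[
 \int_{\partial B}\alpha\wedge G\,d\zeta_1\wedge d\zeta_2
 =-\int_{|\zeta_2|=\varrho'}I(\zeta_2)\,d\zeta_2=0 .
\]
Lemma \ref{poly} shows that $E\cap B=\emptyset$. Since $\varrho'$ can be
taken arbitrarily close to $1$, the whole bidisc avoids $E$. Consequently
$\alpha$ has a primitive $F_0$ there, and $F-F_0$ extends by the theorem of
Hartogs. The claim is proved.

\smallskip
{\it Step three: a domain of holomorphy.}
Call an open set $U$ admissible if
$\Omega_+\subset U\subset\mathcal D\setminus E$, if $U$ is stable under the
translations $w\mapsto w+it$, $t\geq0$, and if $F|_{\Omega_+}$ extends to a
primitive on $U$. The germ of the extension at $q\in U$ is obtained by
continuing $F$ downwards along the vertical ray issuing from $q$. So it does
not depend on $U$, and the union $U_+$ of all admissible sets is an
admissible domain. We still write $F$ for the extension.

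Let $\Phi:\Delta^2\to\C^2$ be holomorphic and injective with
$\Phi(X)\subset U_+$. We show that $\Phi(\Delta^2)\subset U_+$. By convexity
$\Phi(\Delta^2)\subset\mathcal D$. The claim applies to every translate
$\Phi_t=\Phi+(0,it)$, $t\geq0$. It shows that $\Phi_t(\Delta^2)$ avoids $E$
and carries a primitive $F_t$ equal to $F$ on $\Phi_t(X)$.

Fix $\varrho<1$ and put $B_t=\Phi_t(\varrho\Delta^2)$. If $t'$ is close to
$t$, then $F_{t'}$ is defined on $B_t$ and agrees with $F_t$ near
$\Phi_t(0)$, hence on all of $B_t$. If $t$ is large, then
$B_t\subset\Omega_+$ and $F_t=F$ on $B_t$. For $q\in B_t$, the germs of
$F_{t+s}$ at $q+(0,is)$, $s\geq0$, therefore form a continuation of $F$ along
the vertical ray. It follows that $F$ and all the $F_t$ agree on overlaps.
Thus $U_+\cup\bigcup_{t\geq0}\Phi_t(\Delta^2)$ is admissible, and it equals
$U_+$.

A domain with this Hartogs property is pseudoconvex, hence a domain of
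holomorphy by Oka's theorem (see [FG]).

\smallskip
{\it Step four: conclusion.}
The origin is not in $U_+$, but the points $(0,it)$, $t>0$, lie in
$\Omega_+\subset U_+$. So some function holomorphic on $U_+$ is unbounded at
these points as $t\to0$. The same argument applies to $\Omega_-$, and Theorem
\ref{chirka} provides the required graph. \qed

\section{$L^1$-removability along complex curves}

We now finish the proof of Theorem \ref{main}. As in step one above, we may
suppose that $E$ is compact and that $h$ is continuous on $\overline D$. Let
$\overline M$ be the graph over $\overline D$.

\smallskip
{\it Step one: a compact family of curves.}
Let $E_k$ be the set of points $a=(z_a,w_a)\in E$ for which there is a
holomorphic function $\phi_a$ on $\{|z-z_a|<1/k\}$ with $\phi_a(z_a)=w_a$,
$|\phi_a'|\leq k$, and graph in $\overline M$. These sets are closed by
Montel's theorem, and they cover $E$ by Theorem \ref{curve}. By Baire's
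theorem there is a closed ball $B\subset\mathcal D$, centred at a point of
$E$, such that $E\cap B\subset E_k$ for some $k$. We take its centre as
origin and its radius $r$ less than $1/(3k)$. Then $\phi_a$ is defined on
$\{|z|<2r\}$ for every $a\in E\cap B$.

Since $\overline M$ is a graph,
\begin{equation}\label{sep}
 (z,w)\in\overline M,\quad \re(w-\phi_a(z))=0
 \quad\Longrightarrow\quad w=\phi_a(z).
\end{equation}
In particular $\phi_a-\phi_b$ takes no nonzero imaginary value. By the open
mapping theorem, it either vanishes identically or takes its values in one
of the half-planes $\pm\re>0$. Harnack's inequality then gives
\[
 |\phi_a(z)-\phi_b(z)|\leq C|\phi_a(z_a)-\phi_b(z_a)|\leq C'|a-b|
 \qquad(|z|\leq r).
\]
So $(z,a)\mapsto(z,\phi_a(z))$ is Lipschitz on
$\{|z|\leq r\}\times(E\cap B)$. This product has zero $H^3$-measure, because
$H^1(E)=0$. Its image $Y$ is therefore a compact set which contains
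$E\cap B$ and satisfies $\sigma(Y)=0$.

\smallskip
{\it Step two: the bands between the curves.}
The functions $\re\phi_a$ are totally ordered by their values at $0$, which
form a compact set $S\subset\R$. To each component of $\R\setminus S$ we
attach the open set
\[
 \mathcal B=\{|z|<r,\ \re W_1>0,\ \re W_2>0\},\qquad
 W_1=w-\phi_-(z),\quad W_2=\phi_+(z)-w .
\]
Here $\phi_\pm$ correspond to the endpoints of the component. For the two
unbounded components one of the $W_j$ is omitted, here and below. These
countably many bands are disjoint and avoid $Y$. By compactness of the family
and \eqref{sep}, they cover $(M\setminus Y)\cap\{|z|<r\}$.

Let $\varphi$ be a test function supported in the interior of $B$. Since
$\sigma(Y)=0$, the number $\mu(\varphi)$ is the sum over all bands of
\[
 J_{\mathcal B}(\varphi)=\int_{\mathcal B}\varphi_{\overline w}\,dT_1
 -\int_{\mathcal B}\varphi_{\overline z}\,dT_2 .
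\]
We show that each term vanishes. Take a smooth function $\theta$ on $\R$,
equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. On $\mathcal B$ put
\[
 g_\delta=\prod_j\frac{W_j}{W_j+\delta},\qquad
 \theta_\eps=\prod_j\theta(|W_j|/\eps).
\]
The function $g_\delta$ is holomorphic, with
$|g_\delta|\leq\min(1,|W_j|/\delta)$ for each $j$. By \eqref{sep}, the set
\[
 \overline M\cap\overline{\mathcal B}\cap\supp\varphi\cap\{\min_j|W_j|\geq\eps\}
\]
is a compact subset of $\mathcal B$. Multiply $\theta_\eps g_\delta\varphi$ by
a function in $C_c^\infty(\mathcal B)$ equal to $1$ near this set. The result
is a test function whose support avoids $E$. Hence
$J_{\mathcal B}(\theta_\eps g_\delta\varphi)=0$.

For fixed $\delta$ we have $|g_\delta\,d\theta_\eps|\leq C/\delta$, and
$d\theta_\eps\to0$ at every point of $\mathcal B$ as $\eps\to0$. Dominated
convergence gives
\[
 \int_{\mathcal B}g_\delta\varphi_{\overline w}\,dT_1
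 -\int_{\mathcal B}g_\delta\varphi_{\overline z}\,dT_2=0 .
\]
Letting $\delta\to0$, we obtain $J_{\mathcal B}(\varphi)=0$. Thus $\mu$
vanishes near the centre of $B$, although this point belongs to its support.
Theorem \ref{main} is proved. \qed

\section{Lipschitz graphs of higher codimension}

{\it Proof of Theorem \ref{lip}}(i).
The tools are Bishop discs and the Gaussian kernel of Baouendi and Treves
(see [MP3] for both). We write $W^2=\sum W_j^2$ for $W\in\C^n$.

\smallskip
{\it Step one: reduction to $m=1$.}
Suppose the case $m=1$ known. Almost every slice $(z_2,\dots,z_m)=c$ meets
$E$ in a set of zero length. Fubini's theorem then gives, as in Lemma
\ref{two}, the CR condition for the test forms
$\varphi\,d\overline z_2\wedge\dots\wedge d\overline z_m$. The hypothesis
$\kappa<1$ is stable under small linear changes of coordinates, and the forms
$d\overline z_2\wedge\dots\wedge d\overline z_m$ of all nearby coordinate
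systems span the constant $(0,m-1)$-forms of $\C^N$. So $f$ is CR.

\smallskip
{\it Step two: general setup.}
Let $m=1$ and $\mu(\varphi)=\int_Mf\,d\varphi\wedge dZ$. Lemma \ref{poly}
applies with $S_j=-f\,d\overline Z_j\wedge dZ|_M$, by the coarea formula. We
assume $E=\supp\mu$ and $0\in E$. After shrinking $M$, we extend $h$ to
$\C\times\R^n$ with the same Lipschitz constants, by composing it with the
nearest-point projections onto a disc and a ball.

Choose small $r_1,c_0>0$ such that no point of $E$ with $z$ near $0$ has
$r_1\leq|u|\leq r_1+2c_0$. Let $\theta(u)$ be a cut-off function equal to $1$
for $|u|\leq r_1+c_0$ and to $0$ for $|u|\geq r_1+2c_0$. For almost every
small $r$, the set $E_0=E\cap\{|z|<r,\ |u|<r_1\}$ is compact, and
\begin{equation}\label{nu}
 \mu_{E_0}(G)=\int_{M\cap\{|z|<r\}}fG\,d\theta\wedge dZ
 -\int_{M\cap\{|z|=r\}}fG\theta\,dZ=:\int G\,d\nu
\end{equation}
for $G$ holomorphic near $\{|z|\leq r\}\times\C^n$. Indeed, one cuts off
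$\theta G$ in $|z|$ and passes to the limit at a Lebesgue point $r$. By
dilation in $z$, \eqref{nu} persists for $G$ holomorphic in the open cylinder
and continuous on its closure. We fix such an $r$, very small compared with
$c_0$. The first term of $\nu$ will be called the lid. The second is
absolutely continuous on $\Lambda=M\cap\{|z|=r\}$.

\smallskip
{\it Step three: discs.}
Let $\mathcal H$ be harmonic conjugation on the circle $|z|=r$, which has
norm one in $L^2$. For $s\in\R^n$, Bishop's equation
$U=s-\mathcal H[h(z,U)]$ has a unique $L^2$ solution by contraction.
Comparing $U$ with its rotations shows that its angular derivative has $L^2$
norm $O(r)$. We obtain continuous maps $\phi_s:\{|z|\leq r\}\to\C^n$,
holomorphic inside and uniformly H\"older in $z$. Their graphs have boundary
in $M$, and
\[
 \re\phi_s(0)=s,\qquad |\phi_s-s-ih(0,s)|\leq Cr,\qquad
 \|\phi_s-\phi_{s'}\|_{L^2}\leq C|s-s'| .
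\]
Interpolation with the bound on the derivative gives
\begin{equation}\label{hol}
 \|\phi_s-\phi_{s'}\|_\infty\leq C|s-s'|^{1/2}\qquad(|s-s'|\leq1).
\end{equation}

For $W=\phi_s-\phi_{s'}$, the inequality $|\im W|\leq\kappa|\re W|$ holds on
the circle. It is equivalent to
$\re W^2-\frac{1-\kappa^2}{1+\kappa^2}|W|^2\geq0$. The left side is
superharmonic, so the inequality holds inside as well. Harnack's inequality
for $\re W^2$ shows that $|W(z)|$ is comparable to $|s-s'|$, locally
uniformly in $|z|<r$. The map $s\mapsto\re\phi_s(z)$ is at bounded distance
from the identity, so it has degree one and is onto. Hence, for $|z|<r$, the
set $\Sigma_z=\{\phi_s(z):s\in\R^n\}$ is a $\kappa$-Lipschitz graph over
$\R^n$, with bi-Lipschitz parametrization. The boundaries of the discs cover
$\Lambda$.

Since $r$ is small compared with $c_0$, there is $c>0$ such that
\begin{equation}\label{lid}
 \re(w-\phi_s(z'))^2\geq c
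 \quad\text{for $(z,w)$ in the lid, $|z'|\leq r$, $|s|\leq r_1+c_0/2$.}
\end{equation}

\smallskip
{\it Step four: the singularities lie on the discs.}
For $a\in E_0$ let $s(a)$ be defined by $\re\phi_{s(a)}(z_a)=\re w_a$. The
function $G=\exp(-(w-\phi_{s(a)}(z))^2)$ satisfies $|G|\leq1$ on $\supp\nu$.
Suppose $w_a\neq\phi_{s(a)}(z_a)$. Then $|G(a)|>1$. For a polynomial $P$ and
large $\lambda$, \eqref{nu} gives
\[
 \mu_{E_0}\Big(\frac P{\lambda-G}\Big)=\int\frac{P\,d\nu}{\lambda-G}.
\]
Since $G(E_0)$ has zero length, this identity extends to the connected set
$\{|\lambda|>1\}\setminus G(E_0)$. Choose $t\in(1,|G(a)|)$ outside
$|G|(E_0)$. Integrate over $|\lambda|=t$ and over a large circle, and
subtract. We find $\mu_{E'}(P)=0$ for $E'=E_0\cap\{|G|>t\}$. As $a\in E'$,
this contradicts Lemma \ref{poly}. So $w_a=\phi_{s(a)}(z_a)$. The map
$a\mapsto s(a)$ is Lipschitz, and $K=s(E_0)$ is a compact set of zero length.

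\smallskip
{\it Step five: removal.}
Let $K_\delta$ be the closed $\delta$-neighbourhood of $K$, with $\delta$
small, and put
\[
 G_\tau(z,w)=\Big(\frac\tau\pi\Big)^{n/2}\int_{K_\delta}
 e^{-\tau(w-\phi_s(z))^2}\det\frac{\partial\phi_s(z)}{\partial s}\,ds .
\]
This is holomorphic for $|z|<r$, since $s\mapsto\phi_s$ is a Lipschitz map
into the Hardy space. It is the integral of the closed form
$(\tau/\pi)^{n/2}e^{-\tau(w-w')^2}dw'_1\wedge\dots\wedge dw'_n$ over a part
of $\Sigma_z$. The integral over all of $\Sigma_z$ equals $1$, by Stokes'
theorem. If $\dist(w,\Sigma_z)\leq\eta$, then
$\re(w-w')^2\geq c|w-w'|^2-C\eta^2$ for $w'\in\Sigma_z$. The integral over
$A\subset\Sigma_z$ is then bounded by
\begin{equation}\label{gauss}
 C\exp\big(C\tau\eta^2-c\tau\dist(w,A)^2\big),
\end{equation}
with constants depending only on $\kappa$ and $n$.

Applied to the part of $\Sigma_z$ where $s\notin K_\delta$, this shows that
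$G_\tau\to1$ uniformly on a neighbourhood of $E_0$ in $\C^N$, as
$\tau\to\infty$. Now use \eqref{nu} for $P(z,w)G_\tau(\varrho z,w)$, and let
first $\varrho\nearrow1$, then $\tau\to\infty$. The lid contributes nothing
in the limit, by \eqref{lid}. On $\Lambda$ we apply \eqref{gauss}, with
$\eta\to0$ as $\varrho\to1$. The result is
\[
 |\mu_{E_0}(P)|\leq C_P\,|\nu|\big(\{(z,\phi_s(z)):|z|=r,\ s\in K_\delta\}\big).
\]
As $\delta\to0$, the right side tends to the same expression with $K$ in
place of $K_\delta$. By \eqref{hol}, each set $\{\phi_s(z):s\in K\}$ has zero
$H^2$-measure. Since $n\geq2$, the limit is zero. Lemma \ref{poly} gives
$E_0=\emptyset$, a contradiction. \qed

\medskip
{\it Proof of Theorem \ref{lip}}(ii).
Taking products with $\C^{m-1}\times\R^{n-2}$, we may assume $m=1$, $n=2$.
The function
\[
 g(\zeta_1,\zeta_2)=\min(|\zeta_1|,|\zeta_2|)
 \Big(\frac{\zeta_1}{|\zeta_1|}+\frac{\zeta_2}{|\zeta_2|}\Big)
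\]
is Lipschitz on $\C^2$, and $|\db g|$ is bounded below almost everywhere. So
the tangent spaces of $M=\{\zeta_3=\eps g(\zeta_1,\zeta_2)\}\subset\C^3$ are
uniformly generic. In the coordinates $z=\zeta_1$, $w_1=\zeta_2+\zeta_3$,
$w_2=-i(\zeta_2-\zeta_3)$ we have
\[
 u_1+iu_2=\zeta_2+\overline\zeta_3,\qquad
 v_1+iv_2=-i(\zeta_2-\overline\zeta_3).
\]
Hence $M$ is a Lipschitz graph \eqref{graph} with $\kappa=1+O(\eps)$.

Put $\eta=\zeta_2/\zeta_1$. For $|\eta|<1$ we have $g=\zeta_2+\zeta_1|\eta|$.
Let $b\geq0$ be a nonzero test function on $\{0<|\eta|<1\}$, and let
$f=\zeta_1^{-3}b(\eta)|\eta|/\eta$. Then $|f|\leq C|\zeta|^{-3}$ is locally
integrable, and on $M$
\[
 f\,d\zeta_1\wedge d\zeta_2\wedge d\zeta_3
 =\frac\eps2\,\frac{d\zeta_1}{\zeta_1}\wedge b(\eta)\,d\eta\wedge d\overline\eta .
\]
The Cauchy--Pompeiu formula on the lines $\eta=\text{const}$ gives
$\int_Mf\,d\psi\wedge dZ=c\,\psi(0)$ with $c\neq0$. \qed

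\section{Abstract CR-manifolds}

We construct a solution, up to a smooth error, on an embedded model, and
then absorb the error in the coefficients. Kozma and Olevskii [KO] produced
distributions with thin support whose anti-analytic part is smooth, and this
suggested the first step. The second follows the pattern of the classical
non-uniqueness examples of Cohen and Pli\'s [H, 13.6].

\medskip
{\it Proof of Theorem \ref{abs}.}
Taking products with $\C^{m-1}\times\R^{n-1}$, we may assume $m=n=1$. We may
also increase $p$ so that $4/3<p<2$. Fix numbers
\[
 \frac13<a<b<\frac1{3(p-1)}<1 .
\]
Let $\T=\R/2\pi{\mathbb Z}$. On $(-1,1)\times\T^2$, with coordinates
$(x,y,u)$, the vector field $L_0=\partial_x-i\partial_y-3ix^2\partial_u$
annihilates $Z=y+ix$ and $W=u+ix^3$. Below, ``flat'' means vanishing to
infinite order on $\{x=0\}$.

\smallskip
{\it Step one: periodic bumps.}
Let $\beta\geq0$ be smooth, with integral $1$ and support in $[-1,1]$. For
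an integer $k\geq1$ with $k\rho\leq1$ put
\[
 R_k(t)=\frac{2\pi}{k\rho}\sum_{j\in{\mathbb Z}}
 \beta\Big(\frac{t-2\pi j/k}\rho\Big).
\]
This function has mean $1$. Its Fourier coefficients $c_j$ satisfy
$|c_j|\leq1$ and vanish unless $k$ divides $j$. Let $\mathcal CR_k(\zeta)$ be
$\sum_{j>0}c_je^{ij\zeta}$ for $\im\zeta>0$ and $-\sum_{j<0}c_je^{ij\zeta}$
for $\im\zeta<0$. Its jump across the real axis is $R_k-1$. For $0<|s|\leq1$,
\begin{gather}
 |(\mathcal CR_k)^{(l)}(t+is)|\leq C_l|s|^{-l-1}e^{-k|s|/2},\label{der}\\
 \int_\T|\mathcal CR_k(t+is)|^p\,dt\leq C\big(k(\rho+|s|)\big)^{1-p}e^{-k|s|}.
 \label{lp}
\end{gather}
The first estimate is read off from the series. For $|s|\leq\rho$, the second
follows from the theorem of M.~Riesz. For $|s|>\rho$, it holds because
$\mathcal CR_k$ is an average of real translates of
$\pm e^{\pm ik\zeta}/(1-e^{\pm ik\zeta})$.

\smallskip
{\it Step two: thinning out the support.}
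For small $\rho$ put $k=\lceil\rho^{b-1}\rceil$, $k'=\lceil\rho^{-a}\rceil$,
$P=R_k$ and $R=R_{k'}$. Let $\widetilde\beta$ be an almost analytic extension
of $\beta$, supported in $[-1,1]^2$, and put
\[
 \widetilde P=\frac{2\pi}{k\rho}\sum_j\widetilde\beta\Big(\frac{W-2\pi j/k}\rho\Big).
\]
The derivatives of order at most $l$ of $\widetilde P$ are $O(\rho^{-l-1})$.
Those of $L_0\widetilde P$ are $O(\rho^{-l-2}(|x|^3/\rho)^K)$ for every $K$.

Given $g\in C^\infty(\T^2)$, Borel's lemma provides a smooth extension
$\widetilde g$ such that $L_0\widetilde g$ is flat. Set
\[
 f=\widetilde g\,\big(\mathcal CP(W)+\widetilde P\,\mathcal CR(Z)\big).
\]
Computing the jump across $x=0$, we find
\[
 L_0f=\delta(x)\,g\,\big(P(u)R(y)-1\big)+e,
\]
where
\[
 e=(L_0\widetilde g)\big(\mathcal CP(W)+\widetilde P\,\mathcal CR(Z)\big)
 +\widetilde g\,(L_0\widetilde P)\,\mathcal CR(Z)
\]
is smooth and flat. Write $\partial^l$ for any derivative of order at most
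$l$. From \eqref{der} and \eqref{lp} we get, with constants independent of
$\rho$,
\begin{gather*}
 \|f\|_{L^p}^p\leq C\big(\rho^{1/3-b(p-1)}+\rho^{a-b(p-1)}\big),\\
 |x|^{4l+4}|\partial^lf|\leq C_l\big(k^{-1/3}+\rho^{(3a-1)(l+1)}\big)
 \qquad(x\neq0),\\
 |\partial^le|\leq C_{l,K}\big(|x|^{3K-3l-3}e^{-k|x|^3/2}
 +\rho^{-l-2-K}|x|^{3K-l-1}e^{-k'|x|/2}\big).
\end{gather*}
All three right-hand sides tend uniformly to $0$ with $\rho$. For the last
one we take $K$ large and use $3a>1$.

\smallskip
{\it Step three: iteration.}
Start with $g_0=1$. Apply step two to $g_{j-1}$, with parameter $\rho_j$, to
obtain $f_j$, $e_j$ and $g_j=g_{j-1}P_jR_j$. Choose $\rho_j\to0$ so fast that
the three quantities just estimated are at most $c\,2^{-j}$ for $l\leq j$.
Here $c>0$ is a small constant. Then $f=1_{\{x>0\}}+\sum f_j$ belongs to
$L^p$, is smooth for $x\neq0$, and satisfies
$|\partial^lf|\leq C_l|x|^{-4l-4}$ there. The sum $e=\sum e_j$ is smooth and
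flat, and
\[
 L_0f=\nu+e,\qquad \nu=\lim_j\delta(x)g_j .
\]
If $c$ is small, $\nu$ is close to $\delta(x)$ on a fixed test function, so
$\nu\neq0$. It is supported in $E=\{0\}\times\bigcap\supp g_j$. For each $j$
this set is covered by $O(\rho_j^{-(1-b+a)})$ squares of side $2\rho_j$. Its
Hausdorff dimension is therefore at most $1-b+a<1$.

\smallskip
{\it Step four: absorbing the error.}
For $\lambda\in\C^2$ put $F=f+\lambda_1e^{iZ}+\lambda_2e^{iW}$, so that
$L_0F=\nu+e$. The quantity $|F_y|+|F_u|$ is comparable to $|\lambda-\Theta|$,
where $\Theta=(ie^{-iZ}f_y,\,ie^{-iW}f_u)$. On the slabs
$2^{-j-1}\leq|x|\leq2^{-j}$, the map $\Theta$ has Lipschitz constant
$O(2^{12j})$. Cover these slabs by $O(2^{150j})$ cubes of side $2^{-50j}$. We
see that the $2^{-38j}$-neighbourhood of their image has volume
$O(2^{150j-152j})$ in $\C^2$. By the Borel--Cantelli lemma, we can choose
$\lambda$ so that $|F_y|+|F_u|\geq c'|x|^{38}$ for small $x\neq0$. Define
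\[
 L=L_0-e\,\frac{\overline{F_y}\,\partial_y+\overline{F_u}\,\partial_u}
 {|F_y|^2+|F_u|^2}.
\]
The coefficients of $L-L_0$ extend to smooth flat functions. As $L-L_0$
differentiates only along the tori, the identity $(L-L_0)F=-e$ holds in the
sense of distributions. Hence $LF=\nu$.

For small $\eps$, the field $L$ defines a smooth CR structure on
$M=\{|x|<\eps\}$. The function $F\in L^p(M)$ is CR on $M\setminus E$, but not
on $M$. Finally, $\re L$, $\im L$ and their brackets of length at most three
span $TM$, as they do for $L_0$ along $x=0$. By Chow's theorem every
connected open subset of $M$ is globally minimal. This applies to $M$ and to
$M\setminus E$. \qed

\end{document}
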